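\documentclass[a4paper,11pt]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{clm}{Claim}

\newcommand{\Exp}[1]{\mathbb{E}\left[\,#1\,\right]}
\newcommand{\s}{\mathbf{s}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SW}{\mathrm{SW}}

\begin{document}

\title{Interdependent Auctions with Optimal Approximation Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an auction with interdependent values, every agent holds a private signal, and her value depends on the signals of all agents. Eden, Feldman, Fiat, Goldner and Karlin (EC~2019) showed that, when valuations are submodular over signals (SOS), random sampling truthfully obtains a quarter of the optimal welfare, both in downward-closed environments and in combinatorial auctions with separable valuations. Whether this is best possible has remained open. The known lower bounds are $2$ for mechanisms that are truthful in expectation and $3$ for universally truthful ones. For the more general $d$-SOS valuations, the optimal approximation ratio was only known to lie between $\Omega(\sqrt{d})$ and $2(d+1)$.

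We prove that, in both settings and for every $d\geq 1$, the optimal ratio is exactly $4\sqrt{d}$. Our positive results are universally truthful mechanisms that choose between two sampling rates by a fair coin. Our negative results apply to all mechanisms that are truthful in expectation. They build the choice of a sample into the feasibility constraint, so that every mechanism faces the trade-off of sampling. In particular, the ratio $4$ cannot be improved even for linear valuations, binary signals and single-minded bidders. Finally, we show that $4$ is also the optimal ratio for impartial selection under general combinatorial constraints, closing a gap left by Cembrano, Klimm and Merino.
\end{abstract}

\section{Introduction}\label{sec:introduction}

We study how to allocate resources to agents who hold information about each other's values. The textbook example is the sale of drilling rights. Every company conducts its own survey, and would revise its estimate if it could read the surveys of its competitors. The sale of a painting that may later be resold is similar. The standard model for such situations is the {\em interdependent values} model of Milgrom and Weber~\cite{MW82}.

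The input consists of a private {\em signal} for each agent. Publicly known valuation functions map the profile of signals to the values of the agents, and a feasibility constraint specifies which sets of agents can be served together. Ideally, we would serve a feasible set of maximum total value, or {\em welfare}. The obstacle is {\em truthfulness}. An agent with a high signal may raise the values of her rivals by more than her own, and then she prefers to hide the signal. Without assumptions on the valuations, no truthful mechanism has a better guarantee than serving a random agent~\cite{EFFG18}.

Eden et al.~\cite{EFFGK} identified an assumption under which much more is possible. A valuation is {\em submodular over signals} (SOS) if the effect of raising one signal does not increase when the other signals are raised. It is {\em $d$-SOS} if this effect increases by a factor of at most $d$. Their mechanism samples half of the agents, excludes them, and uses their signals to decide among the rest. It is a $4$-approximation for SOS valuations and a $2(d+1)$-approximation for $d$-SOS valuations. This holds for every downward-closed feasibility constraint, and for combinatorial auctions with separable valuations. They proved lower bounds of $2$ and $\Omega(\sqrt d)$, respectively, and left both gaps open.

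Since then, the ratio $4$ has been improved for a single item~\cite{LSZ22,F26}, and for matroids with binary signals~\cite{AT21}. It is natural to expect an improvement in general, since sampling appears wasteful: it discards half of the candidates and half of the information. To the best of our knowledge, however, the upper bounds of~\cite{EFFGK} have not been improved in the general settings. The strongest lower bounds for SOS valuations come from a single item. They are $2$ for mechanisms that are truthful in expectation~\cite{EFFGK} and, by a recent result of Feldman~\cite{F26}, $3$ for universally truthful mechanisms.

Our constructions resemble the {\em sample mechanisms} that Caragiannis, Christodoulou and Protopapas~\cite{CCP} defined for impartial selection. Such a mechanism names a sample of agents, who cannot win, and picks the winner among the agents nominated by the sample. Its performance is governed by a dilemma: an agent who is sampled often is lost as a candidate, and an agent who is sampled rarely is not heard. In~\cite{CCP}, balancing the two losses gives the best sample size, and also a matching lower bound for a restricted class of sample mechanisms. A similar trade-off appears in our upper and lower bounds. In our setting, it yields a lower bound for {\em all} truthful mechanisms.

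\smallskip

\noindent {\em Our contribution.}
We determine the optimal approximation ratio for $d$-SOS valuations, for every real $d\geq 1$, in two models. The first is the single-parameter model with a downward-closed constraint. The second is the model of combinatorial auctions with separable valuations. In both, the answer is $4\sqrt d$.

As positive results, we present two universally truthful $4\sqrt d$-approximation mechanisms, one for each model (Theorems~\ref{thm:serve} and~\ref{thm:allocate}). A fair coin decides whether agents are sampled with probability $1/2$ or with probability $1-\frac{1}{2\sqrt d}$. The second rate leaves few candidates, but estimates their values from almost all signals. We show that the $d$-SOS property prevents the two rates from failing on the same valuation. The guarantee improves on $2(d+1)$ for every $d>1$.

Our main result is a matching lower bound for all mechanisms that are truthful in expectation (Theorem~\ref{thm:general} and Corollaries~\ref{cor:dsos} and~\ref{cor:ca}). We construct a feasibility constraint in which choosing a feasible set amounts to naming a sequence of samples. The members of a sample cannot be served, and their signals determine the values of the agents who become available next. For $d=1$, the bound shows that the mechanisms of~\cite{EFFGK} are optimal. It holds for linear valuations with binary signals, and even if the signals are independent with a known distribution. In contrast, binary signals admit a $2$-approximation under matroid constraints~\cite{AT21}.

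The construction has two further consequences. First, the optimal ratio for $d$-self-bounding valuations under downward-closed constraints is $(d+1)^{d+1}/d^d$ (Corollary~\ref{cor:sb}). Second, the optimal ratio for impartial selection under a general independence system is $4$, even with unweighted nominations (Theorem~\ref{thm:impartial}). It was known to lie between $2$ and $4$~\cite{CKM}.

Our hard instances have very many agents, and their constraints are not matroids. They do not determine the best ratio for a single item, or for matroids, under truthfulness in expectation.

\smallskip

\noindent {\em Related work.}
The economics literature obtains optimal welfare with interdependent values under single-crossing conditions; see, e.g., Dasgupta and Maskin~\cite{DM00}. Roughgarden and Talgam-Cohen~\cite{RT16} characterized the truthful single-parameter mechanisms by monotonicity. Eden et al.~\cite{EFFG18} studied approximation under a relaxed form of single-crossing.

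The work closest to ours is that of Eden et al.~\cite{EFFGK}. Once the sample is fixed, our mechanisms coincide with theirs, and so do the arguments for truthfulness. Amer and Talgam-Cohen~\cite{AT21} gave the $2$-approximation for binary signals mentioned above. For a single item with SOS valuations, Lu, Sun and Zhang~\cite{LSZ22} obtained the ratio $3.315$ by mixing a new mechanism with sampling at a biased rate. Feldman~\cite{F26} proved that, for a single item and finite signal spaces, the optimal ratio of universally truthful mechanisms is $3$. Loiseau, Mauras and Xu~\cite{LMX26} studied the complexity of computing optimal mechanisms. Another line of work lets the valuation functions be private too~\cite{EGZ22,EFGMM23,EFMM24}; the notion of $d$-self-bounding valuations comes from~\cite{EFGMM23}.

Impartial selection was introduced by Alon et al.~\cite{AFPT11} and by Holzman and Moulin~\cite{HM13}. For a single winner, the $2$-partition mechanism of~\cite{AFPT11} has ratio $4$, and Fischer and Klimm~\cite{FK15} achieved the optimal ratio $2$. The ratio tends to $1$ when the maximum in-degree is large~\cite{BNV14}, and Caragiannis et al.~\cite{CCP} quantified this effect by additive guarantees. Cembrano, Klimm and Merino~\cite{CKM} introduced combinatorial constraints. They proved that $2$-partition retains the ratio $4$ for all independence systems, and gave better mechanisms for special cases.

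Finally, we mention the origins of our tools. Random sampling in auctions goes back to Goldberg, Hartline and Wright~\cite{GHW01}. Lemma~\ref{lem:curve} uses an approximate version of the concavity of the multilinear extension along nonnegative directions~\cite{CCPV11}. Lemma~\ref{lem:potential} is a potential argument of the kind common in online learning. Its linear case implies that some weighted acyclic digraphs have no directed cut with much more than a quarter of the total weight, a phenomenon established by Alon et al.~\cite{ABGLS07}.

\section{Preliminaries}\label{sec:preliminaries}

Let $N$ be a set of $n$ agents. In the {\em single-parameter model}, we are given a nonempty family $\I\subseteq 2^N$ of {\em feasible} sets that is closed under taking subsets. Agent $j$ has a private signal $s_j\in\Rp$. Her value for being served is $v_j(\s)$, where $\s=(s_i)_{i\in N}$ is the {\em profile}. The function $v_j$ is public, nonnegative, nondecreasing in every signal, and strictly increasing in $s_j$. We write $\s_{-j}$ for the signals of the agents other than $j$, and $\s[S]$ for the profile obtained from $\s$ by setting all signals outside $S$ to $0$. Our lower bounds use only the signals $0$ and $1$, so they also hold for binary signal spaces.

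\begin{definition}\label{def:dsos}
Let $d\geq 1$. A valuation $v$ is {\em $d$-SOS} if, for every agent $i$, all $s_i\leq s_i'$, and all $\s_{-i}\leq \s'_{-i}$ (coordinate-wise),
\[
v(s_i',\s'_{-i})-v(s_i,\s'_{-i})\leq d\cdot\big(v(s_i',\s_{-i})-v(s_i,\s_{-i})\big).
\]
It is {\em SOS} if it is $1$-SOS. In particular, linear valuations with nonnegative coefficients are SOS.
\end{definition}

An {\em allocation rule} maps every reported profile $\s$ to a probability distribution over $\I$. We denote by $x_j(\s)$ the probability that $j$ is served, and call the rule {\em monotone} if every $x_j$ is nondecreasing in $s_j$. A {\em mechanism} consists of an allocation rule and expected payments $p_j(\s)$. It is {\em truthful} (ex post, in expectation) if, for all $j$, $\s$ and $s_j'$,
\[
x_j(\s)v_j(\s)-p_j(\s)\geq x_j(s'_j,\s_{-j})v_j(\s)-p_j(s'_j,\s_{-j}).
\]
It is {\em individually rational} if the left-hand side is always nonnegative. It is {\em universally truthful} if it is a probability distribution over deterministic mechanisms that are truthful and individually rational.

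We use two standard facts~\cite{RT16}. First, the allocation rule of a truthful mechanism is monotone. Indeed, if $\s$ and $\s'$ differ only in the signal of $j$, adding the two truthfulness constraints gives $(x_j(\s')-x_j(\s))(v_j(\s')-v_j(\s))\geq 0$. Second, a deterministic monotone rule becomes truthful and individually rational if every served agent $j$ pays the infimum of $v_j(s_j',\s_{-j})$ over the reports $s'_j$ with which she is served.

Let $\SW(\s)=\sum_j x_j(\s)v_j(\s)$ and $\OPT(\s)=\max_{T\in\I}\sum_{j\in T}v_j(\s)$. A mechanism is an {\em $\alpha$-approximation} if $\SW(\s)\geq\OPT(\s)/\alpha$ for every profile $\s$.

In a {\em combinatorial auction}, the agents receive disjoint bundles of items. Agent $j$ has a signal $s_{jT}$ for every bundle $T$, and we write $\s_T=(s_{iT})_{i\in N}$. Following~\cite{EFFGK}, the valuations are {\em separable $d$-SOS} if the value of $j$ for $T$ is
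\[
v_{jT}(\s_T)=g_{jT}(\s_T)+f_{jT}(s_{jT}),
\]
where $g_{jT}$ and $f_{jT}$ are nonnegative and nondecreasing, and $g_{jT}$ is $d$-SOS and does not depend on $s_{jT}$. The empty bundle has value $0$. Truthfulness and approximation are defined as above; an agent may misreport all her signals at once.

We also need the following inequality.

\begin{lemma}[Hoeffding~\cite{H63}]\label{lem:hoeffding}
If $X$ is the sum of $k$ independent random variables with values in $[0,1]$, then, for every $\nu\geq0$, the probability that $|X-\mathbb{E}[X]|\geq\nu$ is at most $2\exp(-2\nu^2/k)$.
\end{lemma}

\section{Upper Bounds}\label{sec:upper}

In this section we present our two mechanisms. Section~\ref{sec:serve} treats the single-parameter model, and Section~\ref{sec:allocate} treats combinatorial auctions. Throughout, we let
\[
q^*=1-\frac{1}{2\sqrt d},
\]
and note that $q^*\geq 1/2$.

\subsection{The {\sc Sample and Serve} Mechanism}\label{sec:serve}

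{\sc Sample and Serve} sets the {\em rate} $q$ to $1/2$ or to $q^*$, each with probability $1/2$. It then forms a sample $S$ by including every agent independently with probability $q$. Every agent $j\notin S$ is assigned the estimate $w_j=v_j(\s[S\cup\{j\}])$. The mechanism serves a feasible subset of $N\setminus S$ of maximum total estimate, breaking ties by a fixed order on $\I$.

Fix $S$. An agent in $S$ is never served. An agent $j\notin S$ who raises her signal increases $w_j$ and changes no other estimate, so she remains served if she was served before. The rule is therefore monotone for every $S$. With the payments of Section~\ref{sec:preliminaries}, the mechanism is universally truthful.

\begin{theorem}\label{thm:serve}
In the single-parameter model with $d$-SOS valuations, {\sc Sample and Serve} is universally truthful and a $4\sqrt d$-approximation.
\end{theorem}

\begin{proof}
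The guarantee rests on a lemma that relates the two rates. For a finite set $U$, let $S_q$ be a random subset of $U$ that contains every element independently with probability $q$.

\begin{lemma}\label{lem:curve}
Let $F:2^U\to\Rp$ be nondecreasing, and suppose that
\[
F(Y\cup\{i\})-F(Y)\leq d\cdot\big(F(X\cup\{i\})-F(X)\big)
\]
whenever $X\subseteq Y\subseteq U\setminus\{i\}$. Then $V(q)=\Exp{F(S_q)}$ satisfies
\[
F(U)\leq \sqrt d\cdot V(1/2)+V(q^*).
\]
\end{lemma}

\begin{proof}
The expectation of $F$ is multilinear in the inclusion probabilities of the elements. Hence $V$ is a polynomial, with
\begin{equation}\label{eq:derivative}
V'(q)=\sum_{i\in U}\Exp{F(S_q\cup\{i\})-F(S_q\setminus\{i\})}.
\end{equation}
For $q\leq r$, we can couple the two random sets so that $S_q\subseteq S_r$. The assumption on $F$ then gives $V'(r)\leq d\cdot V'(q)$. Fixing $r\geq 1/2$ and integrating over $q\in[0,1/2]$, we get
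\[
V'(r)\leq 2d\,\big(V(1/2)-V(0)\big)\leq 2d\cdot V(1/2).
\]
Integrating this over $r\in[q^*,1]$ yields $V(1)-V(q^*)\leq\sqrt d\cdot V(1/2)$. The lemma follows since $V(1)=F(U)$.
\end{proof}

Fix a profile $\s$ and an optimal set $O\in\I$. For $j\in O$, consider the function $F_j(X)=v_j(\s[X\cup\{j\}])$ on the subsets of $U=N\setminus\{j\}$. It satisfies the assumptions of Lemma~\ref{lem:curve}, and $F_j(U)=v_j(\s)$. Let $V_j(q)=\Exp{F_j(S_q)}$.

Values are at least as large as estimates, and the set $O\setminus S$ is available to the mechanism. So, at rate $q$, the expected welfare is at least
\begin{equation}\label{eq:rate}
\Exp{\sum_{j\in O\setminus S}w_j}=(1-q)\sum_{j\in O}V_j(q).
\end{equation}
Averaging over the two rates and applying Lemma~\ref{lem:curve}, we obtain
\[
\SW(\s)\geq\sum_{j\in O}\left(\frac{V_j(1/2)}{4}+\frac{V_j(q^*)}{4\sqrt d}\right)\geq\frac{1}{4\sqrt d}\sum_{j\in O}v_j(\s),
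\]
as desired.
\end{proof}

\subsection{The {\sc Sample and Allocate} Mechanism}\label{sec:allocate}

For combinatorial auctions, {\sc Sample and Allocate} draws $q$ and $S$ in the same way. Agents in $S$ receive nothing and pay nothing. For $j\notin S$, the estimate for bundle $T$ is
\[
w_{jT}=g_{jT}(\s_T[S])+f_{jT}(s_{jT}).
\]
The mechanism chooses disjoint bundles $(T_j)_{j\notin S}$ of maximum total estimate. Let $\pi_j$ be the VCG payment of $j$ with respect to the estimates, i.e., the amount by which her presence reduces the total estimate of the others. Agent $j$ pays $\pi_j+g_{jT_j}(\s_{T_j})-g_{jT_j}(\s_{T_j}[S])$.

\begin{theorem}\label{thm:allocate}
In combinatorial auctions with separable $d$-SOS valuations, {\sc Sample and Allocate} is universally truthful and a $4\sqrt d$-approximation.
\end{theorem}

\begin{proof}
Fix $S$ and $j\notin S$, and suppose that the other agents report truthfully. Their estimates do not depend on the report of $j$, and neither do the functions $g_{jT}$. If $j$ receives $T$, her utility is $g_{jT}(\s_T[S])+f_{jT}(s_{jT})-\pi_j$, where $s_{jT}$ is her true signal. This is her utility in a VCG auction in which her private values are her true estimates. Hence reporting truthfully is optimal and gives nonnegative utility.

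Now let $(O_j)_{j\in N}$ be an optimal allocation. For $X\subseteq N\setminus\{j\}$, let $F_j(X)=g_{jO_j}(\s_{O_j}[X])+f_{jO_j}(s_{jO_j})$, and let $V_j(q)=\Exp{F_j(S_q)}$. The mechanism can give $O_j$ to every $j\notin S$, so its expected welfare at rate $q$ is at least $(1-q)\sum_j V_j(q)$. Each $F_j$ satisfies the assumptions of Lemma~\ref{lem:curve}, and $F_j(N\setminus\{j\})$ is the value of $j$ for $O_j$. We conclude as in Theorem~\ref{thm:serve}.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We now show that these guarantees cannot be improved. In Section~\ref{sec:trees}, we define a family of instances, which we call sample trees, and bound the welfare of every monotone rule on them. In Section~\ref{sec:general}, we deduce the lower bounds for auctions. In Section~\ref{sec:impartial}, we turn to impartial selection.

\subsection{Sample Trees}\label{sec:trees}

Let $\phi:\Rp\to\Rp$ be a nondecreasing function with $\phi(1)=1$ that is $\lambda$-Lipschitz on $[0,1]$. Think of $\phi(z)$ as the value that can be secured by hearing a fraction $z$ of the relevant signals. Sampling at the best rate then secures
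\[
\beta=\max_{z\in[0,1]}(1-z)\,\phi(z).
\]
We construct instances on which no truthful mechanism does noticeably better.

Fix integers $m\geq5$ and $R\geq 1$, and set
\[
\eta=\frac1m,\qquad L=m^2,\qquad K_\ell=R\,m^{5\ell},\qquad k_\ell=\eta K_\ell\qquad(\ell=1,\dots,L).
\]
The parameter $R$ matters only in Section~\ref{sec:impartial}; until then, the reader may take $R=1$.

\begin{definition}[Sample tree]\label{def:tree}
The agents are partitioned into {\em blocks}, which are the nodes of a rooted tree with levels $1,\dots,L$. A block of level $\ell$ has $K_\ell$ agents. A block $B$ of level $\ell<L$ has one child for every subset $A\subseteq B$ of size $k_\ell$. We call $A$ the {\em sample} leading to that child.

Let $B$ be a block of level $\ell$. Its {\em history} consists of the blocks $B_1,\dots,B_\ell=B$ on the path from the root, and of the samples $A_r\subseteq B_r$ leading to $B_{r+1}$, for $r<\ell$. We put $A_\ell=\emptyset$ and define
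\[
T_B=\bigcup_{r=1}^{\ell}(B_r\setminus A_r),\qquad
z_B(\s)=\sum_{r=1}^{\ell-1}\frac{\eta(1-\eta)^{\ell-1-r}}{k_r}\sum_{i\in A_r}s_i .
\]
A set of agents is feasible if it is contained in $T_B$ for some block $B$. The valuation of an agent $j$ in a block $B$ of level $\ell$ is
\[
v_j(\s)=\frac{\phi(z_B(\s))+\eta s_j}{K_\ell}.
\]
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[thick] (0,0) rectangle (3,0.8);
\draw[thick] (4.2,0) rectangle (7.2,0.8);
\draw[thick] (8.4,0) rectangle (11.4,0.8);
\draw[dashed,fill=black!20] (0,0) rectangle (0.9,0.8);
\draw[dashed,fill=black!20] (4.2,0) rectangle (5.1,0.8);
\node at (0.45,0.4) {$A_1$};
\node at (4.65,0.4) {$A_2$};
\node at (1.5,-0.35) {$B_1$};
\node at (5.7,-0.35) {$B_2$};
\node at (9.9,-0.35) {$B_3$};
\draw[-Latex] (0.6,0.8) to[bend left=20] (5.7,0.8);
\draw[-Latex] (4.65,0.8) to[bend left=20] (9.4,0.8);
\draw[-Latex] (0.3,0.8) to[bend left=24] (10.4,0.8);
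\end{tikzpicture}
\caption{The history of a block $B_3$, not drawn to scale. The unshaded agents form the feasible set $T_{B_3}$. The arrows indicate whose signals affect whose values. A different choice of $A_1$ or $A_2$ leads to blocks of different agents.}
\label{fig:tree}
\end{figure}

See Figure~\ref{fig:tree} for an illustration. Note that $z_B$ depends only on agents of lower levels. Along a history, write
\[
u_r=\frac{1}{k_r}\sum_{i\in A_r}s_i\qquad\text{and}\qquad z_r=z_{B_r}(\s).
\]
Then $z_r$ is a moving average of the earlier values $u_r$:
\begin{equation}\label{eq:average}
z_1=0,\qquad z_{r+1}=z_r+\eta\,(u_r-z_r).
\end{equation}
In particular, all $u_r$ and $z_r$ lie in $[0,1]$ when $\s\in\{0,1\}^N$.

The idea is as follows. We will give the signal $1$ to about $k_\ell$ random agents of each block of level $\ell$. The optimum samples these agents and serves almost everybody else. A monotone rule, however, must serve an agent with signal $1$ at least as often as it would serve her with signal $0$. Its welfare is therefore limited by the fraction of the agents with signal $1$ that it serves. If it samples a fraction $u$ of them, it can serve only a fraction $1-u$. It could try to alternate between sampling all of them and sampling none. The moving average makes this useless.

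\begin{theorem}\label{thm:general}
For every monotone allocation rule on the sample tree, there is a profile $\s\in\{0,1\}^N$ with
\[
\OPT(\s)\geq\big(1-(\lambda+1)\eta\big)L
\qquad\text{and}\qquad
\SW(\s)\leq\big(\beta+(\lambda+7)\eta\big)L .
\]
\end{theorem}

\begin{proof}
Draw the signals independently, each equal to $1$ with probability $t=\eta+\eta^2$ and to $0$ otherwise. Let $W=\{i:s_i=1\}$, and define
\[
H(\s)=\frac1t\,\max_{T\in\I}\sum_{j\in T\cap W}v_j(\s).
\]
We use three lemmas. The first is the only place where monotonicity is needed.

\begin{lemma}\label{lem:monotone}
$\Exp{\SW(\s)}\leq\Exp{H(\s)}$.
\end{lemma}

\begin{proof}
Fix $j$ and $\s_{-j}$. Both $x_j$ and $v_j$ are nonnegative and nondecreasing in $s_j$. Taking expectations over $s_j$ alone, we get
\[
\Exp{x_j(\s)v_j(\s)}\leq x_j(1,\s_{-j})\,v_j(1,\s_{-j})=\frac1t\,\Exp{s_j\,x_j(\s)v_j(\s)}.
\]
We take the expectation over $\s_{-j}$ and sum over $j$. This gives $\Exp{\SW(\s)}\leq\frac1t\Exp{\sum_{j\in W}x_j(\s)v_j(\s)}$. For every $\s$, the inner sum is the expectation of $\sum_{j\in T\cap W}v_j(\s)$ for a random feasible set $T$, so it is at most $t\cdot H(\s)$.
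\end{proof}

Call a profile {\em balanced} if, for every $\ell$, every block $B$ of level $\ell$ satisfies
\[
k_\ell\leq|W\cap B|\leq(1+2\eta)k_\ell .
\]
A mechanism chooses among very many blocks, so we need this property for all of them at once. This is why the block sizes grow with the level.

\begin{lemma}\label{lem:balanced}
The profile is balanced with probability at least $1-\eta^2$.
\end{lemma}

\begin{proof}
For a block $B$ of level $\ell$, the expectation of $|W\cap B|$ is $tK_\ell=(1+\eta)k_\ell$. So $B$ violates the condition only if $|W\cap B|$ deviates from its expectation by more than $\eta k_\ell=\eta^2K_\ell$. By Lemma~\ref{lem:hoeffding}, this has probability at most $2\exp(-2\eta^4K_\ell)$. The number of blocks of level $\ell$ is
\[
\prod_{r<\ell}\binom{K_r}{k_r}\leq\exp\Big(\sum_{r<\ell}K_r\Big)\leq\exp(2\eta^5K_\ell)\leq\exp(\eta^4K_\ell).
\]
Moreover, $\eta^4K_\ell\geq m^{5\ell-4}\geq m\ell$. By the union bound, the profile is unbalanced with probability at most $\sum_{\ell\geq1}2e^{-m\ell}\leq4e^{-m}\leq m^{-2}$. The last inequality holds for $m\geq5$.
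\end{proof}

The third lemma shows that varying the sampled fraction from level to level gains almost nothing.

\begin{lemma}\label{lem:potential}
Let $u_1,\dots,u_\ell\in[0,1]$, and define $z_1,\dots,z_{\ell+1}$ by (\ref{eq:average}). Then
\[
\sum_{r=1}^{\ell}(1-u_r)\,\phi(z_r)\leq\Big(\beta+\frac{\lambda\eta}{2}\Big)\ell .
\]
\end{lemma}

\begin{proof}
Let $\Phi(z)=\int_0^z\phi(y)\,dy$. Since $\phi$ is $\lambda$-Lipschitz on $[0,1]$ and $|z_{r+1}-z_r|\leq\eta$,
\[
\Phi(z_{r+1})-\Phi(z_r)\leq\eta\,(u_r-z_r)\,\phi(z_r)+\frac{\lambda\eta^2}{2}.
\]
Summed over $r$, the left-hand side telescopes to $\Phi(z_{\ell+1})\geq0$. Hence
\[
\sum_{r=1}^\ell(z_r-u_r)\,\phi(z_r)\leq\frac{\lambda\eta}{2}\,\ell .
\]
The lemma follows by adding the inequality $\sum_{r=1}^\ell(1-z_r)\phi(z_r)\leq\beta\ell$.
\end{proof}

We now estimate $\OPT$ and $H$ on balanced profiles.

\begin{clm}\label{clm:opt}
If $\s$ is balanced, then $\OPT(\s)\geq(1-(\lambda+1)\eta)L$.
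\end{clm}

\begin{proof}
Starting from the root, choose at every level $r<L$ a sample $A_r\subseteq W\cap B_r$. This is possible since $|W\cap B_r|\geq k_r$. Let $B$ be the block of level $L$ that we reach. Along its history, $u_r=1$ for $r<L$, so $1-z_r=(1-\eta)^{r-1}$ for all $r\leq L$. Hence $\sum_{r=1}^L(1-z_r)\leq1/\eta=\eta L$. We also have $|B_r\setminus A_r|\geq(1-\eta)K_r$ and $\phi(z_r)\geq1-\lambda(1-z_r)$. The welfare of $T_B$ is therefore at least
\[
(1-\eta)\sum_{r=1}^L\phi(z_r)\geq(1-\eta)(1-\lambda\eta)L\geq\big(1-(\lambda+1)\eta\big)L.\qedhere
\]
\end{proof}

\begin{clm}\label{clm:H}
If $\s$ is balanced, then $H(\s)\leq(\beta+(\lambda/2+4)\eta)L$.
\end{clm}

\begin{proof}
It suffices to consider the feasible sets $T_B$. Let $B$ have level $\ell$. For $r\leq\ell$, the set $A_r$ contains exactly $u_rk_r$ agents of $W$. So $B_r\setminus A_r$ contains at most $(1+2\eta-u_r)k_r$ of them, and each has value $(\phi(z_r)+\eta)/K_r$. Since $k_r\leq tK_r$,
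\[
\frac1t\sum_{j\in T_B\cap W}v_j(\s)\leq\sum_{r=1}^{\ell}(1+2\eta-u_r)\big(\phi(z_r)+\eta\big)\leq\sum_{r=1}^{\ell}(1-u_r)\,\phi(z_r)+4\eta\ell .
\]
The second inequality uses $\phi(z_r)\leq1$ and $2\eta+\eta(1+2\eta)\leq4\eta$. The claim follows from Lemma~\ref{lem:potential} and $\ell\leq L$.
\end{proof}

A feasible set meets at most one block of each level, and every block has total value at most $1+\eta\leq 2$. Thus $H(\s)\leq2L/t\leq2L/\eta$ on every binary profile. By Lemmas~\ref{lem:monotone} and~\ref{lem:balanced} and Claim~\ref{clm:H},
\begin{equation}\label{eq:expected}
\Exp{\SW(\s)}\leq\big(\beta+(\lambda/2+4)\eta\big)L+\eta^2\cdot\frac{2L}{\eta}=\big(\beta+(\lambda/2+6)\eta\big)L .
\end{equation}
Welfare is nonnegative. So, by Lemma~\ref{lem:balanced}, some balanced profile has welfare at most the right-hand side of (\ref{eq:expected}) divided by $1-\eta^2$. As $\beta\leq1$ and $\eta\leq1/5$, this is at most $(\beta+(\lambda+7)\eta)L$. Claim~\ref{clm:opt} applies to the same profile, which completes the proof of Theorem~\ref{thm:general}.
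\end{proof}

We remark that (\ref{eq:expected}) bounds the {\em expected} welfare under independent and identically distributed signals, while the expected optimum is $(1-O(\eta))L$. The lower bounds below therefore persist if the designer knows this distribution and is judged on average.

\subsection{General Lower Bounds for Auctions}\label{sec:general}

Since truthful mechanisms are monotone and $m$ is arbitrary, Theorem~\ref{thm:general} gives a lower bound of $1/\beta$ for every class of valuations that contains those of Definition~\ref{def:tree}. It remains to choose $\phi$.

\begin{corollary}\label{cor:dsos}
For every $d\geq1$ and $\varepsilon>0$, there is a single-parameter instance with $d$-SOS valuations on which no truthful mechanism is a $(4\sqrt d-\varepsilon)$-approximation. For $d=1$, the valuations are linear.
\end{corollary}

\begin{proof}
Let
\[
\phi(z)=\max\left\{\frac{z}{\sqrt d},\ 1-\sqrt d\,(1-z)\right\}.
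\]
Then $\phi(1)=1$, and for all $z,a\geq0$,
\begin{equation}\label{eq:slopes}
\frac{a}{\sqrt d}\leq\phi(z+a)-\phi(z)\leq a\sqrt d .
\end{equation}
In particular, we can take $\lambda=\sqrt d$. Consider an agent $j$ in a block $B$. Raising the signal of an agent $i\neq j$ by a given amount raises $z_B$ by an amount that does not depend on the profile. By (\ref{eq:slopes}), the resulting increments of $v_j$ at any two profiles differ by a factor of at most $d$. The effect of raising $s_j$ does not depend on the other signals. Hence $v_j$ is $d$-SOS. For $d=1$ we have $\phi(z)=z$, and $v_j$ is linear.

To compute $\beta$, put $y=\sqrt d\,(1-z)$. For $z\in[0,1]$,
\[
(1-z)\,\phi(z)=\frac{\max\{z(1-z),\,y(1-y)\}}{\sqrt d}\leq\frac{1}{4\sqrt d},
\]
with equality at $z=1/2$. So $\beta=\frac1{4\sqrt d}$, and the corollary follows from Theorem~\ref{thm:general} for $m$ large enough.
\end{proof}

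The only other point at which equality holds is $z=q^*$, the second rate used by our mechanisms. Our next step is to realize sample trees as combinatorial auctions.

\begin{corollary}\label{cor:ca}
For every $d\geq1$ and $\varepsilon>0$, there is a combinatorial auction with separable $d$-SOS valuations and single-minded bidders in which no truthful mechanism is a $(4\sqrt d-\varepsilon)$-approximation.
\end{corollary}

\begin{proof}
Take the sample tree of Corollary~\ref{cor:dsos}. Say that two agents {\em conflict} if no feasible set contains both. We first show that every nonempty set $X$ without conflicts is feasible. Pick $j\in X$ of maximum level, and let $B$ be her block. For every $i\in X$, there is a block $B'$ with $i,j\in T_{B'}$. Then $B$ lies on the path from the root to $B'$, so $B$ and $B'$ have the same samples at all levels preceding that of $B$. Since the level of $i$ is at most that of $B$, we get $i\in T_B$. Hence $X\subseteq T_B$.

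Create an item for every agent and an item for every conflicting pair. Let $D_j$ consist of the item of $j$ and the items of the pairs that contain $j$. By the above, the bundles $(D_j)_{j\in X}$ are disjoint if and only if $X$ is feasible. Let $v_{jT}(\s_T)=v_j(\s_T)$ if $T\supseteq D_j$, and $v_{jT}=0$ otherwise. These valuations are separable $d$-SOS.

Consider a truthful mechanism on the profiles in which every agent $i$ has the same signal $s_i\in\{0,1\}$ for all bundles. Say that $j$ is served if her bundle contains $D_j$. This defines a truthful mechanism for the sample tree with the same welfare and the same optimum, so Theorem~\ref{thm:general} applies.\footnote{In~\cite{EFFGK}, the value for every bundle is required to increase strictly with the agent's own signal. To meet this requirement, give the nonempty bundles $T\not\supseteq D_j$ the value $\gamma s_{jT}$. Adding the two truthfulness constraints then gives $x_j(0,\s_{-j})\leq x_j(1,\s_{-j})+\gamma K_L/\eta$. Lemma~\ref{lem:monotone} thus holds up to an additive error that vanishes as $\gamma\to0$, with the tree fixed, and the corollary is unaffected.}
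\end{proof}

Together with Theorems~\ref{thm:serve} and~\ref{thm:allocate}, the two corollaries show that $4\sqrt d$ is the optimal ratio in both models, under either notion of truthfulness.

Sample trees give tight bounds for other classes too. For $d\geq1$, a nondecreasing valuation $v$ is {\em $d$-self-bounding}~\cite{EFGMM23} if $\sum_{i\in N}\big(v(\s)-v(0,\s_{-i})\big)\leq d\cdot v(\s)$ for every $\s$.

\begin{corollary}\label{cor:sb}
In the single-parameter model with $d$-self-bounding valuations, the optimal approximation ratio of truthful mechanisms is $(d+1)^{d+1}/d^d$. It is attained by {\sc Sample and Serve} with the fixed rate $q=d/(d+1)$.
\end{corollary}

\begin{proof}
Define $F_j$ and $V_j$ as in the proof of Theorem~\ref{thm:serve}. By (\ref{eq:derivative}),
\[
q\,V_j'(q)=\Exp{\sum_{i\in S_q}\big(F_j(S_q)-F_j(S_q\setminus\{i\})\big)}\leq d\cdot V_j(q).
\]
Hence $V_j(q)/q^d$ is nonincreasing on $(0,1]$, and $V_j(q)\geq q^dv_j(\s)$. By (\ref{eq:rate}), the rate $q$ secures a fraction $(1-q)q^d$ of the optimum. For $q=d/(d+1)$, this fraction is $d^d/(d+1)^{d+1}$.

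For the lower bound, take $\phi(z)=z^d$, so that $\lambda=d$ and $\beta=d^d/(d+1)^{d+1}$. Write $z_B=\sum_i a_i$, where $a_i$ is the term of $z_B$ that involves $s_i$. By convexity, $\sum_i\big(z_B^d-(z_B-a_i)^d\big)\leq\sum_i d\,z_B^{d-1}a_i=d\,z_B^d$. The term $\eta s_j$ of $v_j$ is linear, so $v_j$ is $d$-self-bounding. The bound follows from Theorem~\ref{thm:general}.
\end{proof}

\subsection{Impartial Selection}\label{sec:impartial}

Our last result concerns the model of Cembrano, Klimm and Merino~\cite{CKM}. A downward-closed family $\I$ is fixed, and the input is a directed graph on $N$ without self-loops, whose edges represent nominations. A selection mechanism returns a random feasible set. It is {\em impartial} if the probability that an agent is selected does not depend on her outgoing edges. It is an $\alpha$-approximation if, on every graph, the expected total in-degree of the selected set is at least $1/\alpha$ times the maximum total in-degree of a feasible set. The $2$-partition mechanism is an impartial $4$-approximation for every $\I$, even with weighted nominations~\cite{CKM}.

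\begin{theorem}\label{thm:impartial}
For every $\varepsilon>0$, there is a downward-closed family for which no impartial mechanism is a $(4-\varepsilon)$-approximation, even on unweighted acyclic graphs.
\end{theorem}

\begin{proof}
We use the sample tree with $\phi(z)=z$, so that $\lambda=1$ and $\beta=1/4$. The coefficients of the valuations will be replaced by unweighted edges, using the following standard rounding.

\begin{clm}\label{clm:round}
Let $A$ and $B$ be disjoint nonempty sets of size at most $K$, and let $c\in[0,1]$. There is a set of edges $E\subseteq A\times B$ such that, for all $X\subseteq A$ and $Y\subseteq B$,
\[
\Big|\,|E\cap(X\times Y)|-c\,|X|\,|Y|\,\Big|\leq2K^{3/2}.
\]
\end{clm}

\begin{proof}
Include every edge independently with probability $c$. By Lemma~\ref{lem:hoeffding}, a given pair $(X,Y)$ violates the bound with probability at most $2e^{-8K}$. There are at most $4^K$ pairs, and $2\cdot4^Ke^{-8K}<1$.
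\end{proof}

Given $m$, choose $R$ so large that $2L^2K_L^{3/2}\leq\eta LR^2$. This is possible since $K_L=Rm^{5L}$. For $r<\ell$, let
\[
c_{r\ell}=R^2\cdot\frac{\eta(1-\eta)^{\ell-1-r}}{k_rK_\ell}.
\]
We have $c_{r\ell}\leq1$, since $k_r,K_\ell\geq R$. For every block $B$ of level $\ell$ and every sample $A_r$ with $r<\ell$ in its history, fix a set of edges from $A_r$ to $B$ as in Claim~\ref{clm:round}, with $c=c_{r\ell}$ and $K=K_L$. For $\s\in\{0,1\}^N$, let $G(\s)$ consist of those fixed edges that leave $W=\{i:s_i=1\}$. Every edge goes to a higher level, so $G(\s)$ is acyclic.

Let $\delta(T,\s)$ be the total in-degree of a set $T$ in $G(\s)$. Suppose that $T\subseteq T_B$ for some block $B$, and consider the history of $B$. By Definition~\ref{def:tree},
\[
R^2\sum_{j\in T}v_j(\s)=\sum_{r<\ell}c_{r\ell}\,|A_r\cap W|\,|B_\ell\cap T|+R^2\sum_{\ell}\frac{\eta\,|B_\ell\cap T\cap W|}{K_\ell},
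\]
where $r$ and $\ell$ range over the levels of the history. The first sum has at most $L^2$ terms. By Claim~\ref{clm:round} and the choice of $R$, it differs from $\delta(T,\s)$ by at most $\eta LR^2$. The second part lies between $0$ and $\eta LR^2$. Hence, for every feasible $T$,
\begin{equation}\label{eq:close}
\Big|\,\frac{\delta(T,\s)}{R^2}-\sum_{j\in T}v_j(\s)\,\Big|\leq2\eta L .
\end{equation}

Now run an impartial mechanism on $G(\s)$. Changing $s_j$ changes only the outgoing edges of $j$, and so does not change her probability of being selected. We thus obtain a monotone allocation rule for the sample tree. Consider the profile given by Theorem~\ref{thm:general}. By (\ref{eq:close}), some feasible set has total in-degree at least $(1-4\eta)LR^2$ in $G(\s)$, while the selected set has expected total in-degree at most $(1/4+10\eta)LR^2$. The theorem follows for $m$ large enough.
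\end{proof}

In this proof, $R$ can be taken arbitrarily large for fixed $m$. An optimal set then has $O(R)$ members and total in-degree $\Omega(R^2)$, so its average in-degree is as large as we wish. For a single winner, large in-degrees allow near-optimal selection~\cite{BNV14,CCP}. Under general constraints, they do not improve the ratio $4$.

\end{document}
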